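\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand\eps{\varepsilon}
\newcommand\ot{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Scaled coupling capacities and a non-commutative K\"onig theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a min-max theorem for couplings of states on arbitrary unital C*-algebras: the largest weight that a coupling can place on a projection, and the least cost of covering that projection, have the same supremum along every orbit of invertible local operators. For tracial states the covering cost is constant on orbits, which yields a non-commutative version of the theorems of K\"onig and Haydon--Shulman. The result holds for any finite number of marginals. It comes from a criterion, valid for von Neumann algebras of every type, for a multipartite state to be approximately scalable to prescribed marginals, and thus extends operator and tensor scaling beyond finite dimensions. We further show that the Kirwan--Mumford convexity theorem for marginal spectra holds for commuting semifinite factors.
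\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

K\"onig's Theorem says that, in a finite bipartite graph, a largest matching and a smallest vertex cover have the same size. Its measure theoretic descendants include Strassen's Theorem on couplings with prescribed support \cite{strassen} and Arveson's Null Set Theorem \cite{arveson}. The quantitative form is due to Haydon and Shulman \cite{hs}: the largest mass that a coupling of $\mu$ and $\nu$ can give to a Borel set equals the infimum of $\mu(A)+\nu(B)$ over all coverings of that set by $(A\times Y)\cup(X\times B)$.

Following the quantum Strassen theorems of \cite{zyyy,fgz}, Skalski, Todorov and Turowska \cite{stt} defined both sides of this equality for a projection $E\in(\cl A\ot\cl B)^{**}$, where $\cl A$ and $\cl B$ are C*-algebras with given states. These are the coupling capacity $\alpha(E)$ and the projective coupling capacity $\gamma(E)$. They proved a Monge--Kantorovich duality for $\alpha$, but found that $\alpha$ and $\gamma$ differ already for two by two matrices. In fact, $\gamma(E)$ can equal one while $\alpha(E)$ is arbitrarily small. The central equality of the commutative theory was thus left without a non-commutative counterpart.

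Our purpose is to supply that counterpart. What is missing is the action of the invertible local operators $g=g_1\ot g_2$, which is trivial on projections in the abelian case. Writing $E^g$ for the range projection of $gE$, we show in Theorem \ref{th_main} that
$$\sup_g\alpha(E^g)=\sup_g\gamma(E^g)$$
for all unital C*-algebras, all states and all projections $E$. If the states are traces, this becomes
$$\gamma(E)=\sup_g\alpha(E^g).$$
Both formulas hold for any finite number of marginals. They follow from Theorem \ref{th_scal}, which determines when a state on several commuting von Neumann algebras can be brought arbitrarily close to prescribed marginals by invertible local operators. No assumption is made on the type of the algebras.

For matrix algebras, statements of this kind go back to the theorems of Hilbert--Mumford and Kempf--Ness \cite{kn}. With two marginals they are the operator scaling theorems of Gurvits \cite{gurvits}, for traces, and Franks \cite{franks}, for general states; for more marginals see \cite{bfgoww,derksen}. Those results rest on local compactness or on polynomial invariants, and neither is available here. We use instead the non-positive curvature of the positive cone of a finite von Neumann algebra, and we reduce arbitrary states to traces by means of a corner of the continuous core. To our knowledge, the results are new for non-abelian algebras of type II and type III even with two marginals. For the related question of transforming bipartite pure states of commuting factors, see \cite{lsww2}.

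Our second main result, Theorem \ref{th_convex}, concerns the set of all marginal spectra that can be reached from a vector, or from a subspace. In finite dimensions it is a convex polytope, by theorems of Mumford \cite{ness}, Kirwan \cite{kirwan} and Brion \cite{brion}; this fact underlies the solution of the quantum marginal problem \cite{klyachko} and the theory of entanglement polytopes \cite{wdgc}. We prove that the set is convex for arbitrary commuting semifinite factors on a separable Hilbert space. No approximation by matrices is assumed.

The paper is organised as follows. Section \ref{s_cap} contains the definitions, the scaling theorem for traces, the reduction to traces, and the min-max theorem with its consequences. Section \ref{s_factor} is devoted to convexity.

\smallskip

We now fix some notation. C*-algebras and representations are unital, $\ot$ and $\odot$ denote the minimal and the algebraic tensor product, and functionals on $\cl A$ are identified with their normal extensions to $\cl A^{**}$. We write $\GL(\cl A)$ for the group of invertible elements, and $[x]$ for the range projection of an operator $x$. For a hermitian normal functional $\rho$ on a von Neumann algebra, set
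$$\|\rho\|_+=\|\rho_+\|=\sup\{\rho(y):0\le y\le 1\}.$$
The supremum is attained at a projection, and $\|\rho\|_+$ is monotone and norm continuous in $\rho$. If $\tau$ is a faithful normal finite trace, we set $\|x\|_2=\tau(x^*x)^{1/2}$. Multiplicativity of the Fuglede--Kadison determinant \cite{fk} will be used in the form
\begin{equation}\label{eq_fk}
\tau(\log(g^*ag))=\tau(\log(g^*g))+\tau(\log a),
\end{equation}
where $g$ is invertible and $a$ is positive and invertible. Scalar products are linear in the first variable.

\section{Scaled capacities and their fundamental properties}\label{s_cap}

This section leads up to Theorems \ref{th_scal} and \ref{th_main}. An integer $k\ge2$ is fixed throughout, and the index $i$ runs over $1,\dots,k$.

\subsection{Definitions}\label{ss_def}

Let $\cl A_i$ be C*-algebras with states $\phi_i$, and let $\cl A=\cl A_1\ot\cdots\ot\cl A_k$. We regard the $\cl A_i^{**}$ as mutually commuting von Neumann subalgebras of $\cl A^{**}$. A \emph{coupling} is a state $\sigma$ of $\cl A$ whose marginals $\sigma_i=\sigma|_{\cl A_i}$ are the states $\phi_i$.

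\begin{definition}\label{d_cap}
For a projection $E\in\cl A^{**}$, let
\begin{align*}
\alpha(E)&=\sup\{\sigma(E):\sigma\mbox{ is a coupling}\},\\
\gamma(E)&=\inf\Big\{\sum_i\phi_i(a_i):a_i\in(\cl A_i^{**})_+,\ E\le\chi_{[1,\infty)}(a_1+\cdots+a_k)\Big\}.
\end{align*}
For $g=g_1\ot\cdots\ot g_k$ with $g_i\in\GL(\cl A_i)$, set $E^g=[gE]$. The \emph{scaled capacities} of $E$ are
$$\hat\alpha(E)=\sup_g\alpha(E^g)\quad\mbox{and}\quad\hat\gamma(E)=\sup_g\gamma(E^g).$$
\end{definition}

Since $\chi_{[1,\infty)}(a)\le a$ for positive $a$, we have $\alpha(E)\le\gamma(E)\le1$. We will see in Remark \ref{r_basic} that, for $k=2$, the parameter $\gamma$ is the projective coupling capacity of \cite{stt}.

It is convenient to work in a wider setting. Let $\cl M_i$ be von Neumann algebras with normal states $\phi_i$. A \emph{joint state} is a state $\sigma$ of $\cl M_1\odot\cdots\odot\cl M_k$ that is normal in each variable. Its GNS representation consists of commuting normal representations of the $\cl M_i$. Hence each tuple $a=(a_i)$ of hermitian elements $a_i\in\cl M_i$ has a joint distribution $\mu_{\sigma,a}$, which is a probability measure on $\bb R^k$.

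Operations on tuples are performed coordinatewise, and $\sigma(a)$ stands for $\sigma(a_1\ot\cdots\ot a_k)$. The group $G=\prod_i\GL(\cl M_i)$ acts on joint states by
$$(g\cdot\sigma)(y)=\frac{\sigma(g^*yg)}{\sigma(g^*g)},$$
and this action takes convex sets to convex sets.

\begin{definition}\label{d_cover}
Let $\Sigma$ be a set of joint states. A tuple $a$ of positive elements \emph{covers} $\Sigma$ if $\mu_{\sigma,a}$ is concentrated on $\{t_1+\cdots+t_k\ge1\}$ for every $\sigma\in\Sigma$. We set
$$\gamma(\Sigma)=\inf\Big\{\sum_i\phi_i(a_i):a\mbox{ covers }\Sigma\Big\},\qquad\hat\gamma(\Sigma)=\sup_{g\in G}\gamma(g\cdot\Sigma).$$
\end{definition}

\begin{remark}\label{r_basic}
\rm
{\bf (i)} Let $\cl M_i=\cl A_i^{**}$, and let $\Sigma_E$ be the convex set of joint states induced by the states $\sigma$ of $\cl A$ with $\sigma(E)=1$. Then $\gamma(\Sigma_E)=\gamma(E)$.

\smallskip

{\bf (ii)} If $a$ covers $\Sigma$, then so does $(\min\{a_i,1\})_i$.

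\smallskip

{\bf (iii)} For $k=2$ we have
\begin{equation}\label{eq_proj}
\gamma(\Sigma)=\inf\{\phi_1(p)+\phi_2(q):p,q\mbox{ projections},\ \sigma(p^\perp\ot q^\perp)=0\mbox{ for all }\sigma\in\Sigma\}.
\end{equation}
Indeed, such a pair $(p,q)$ covers $\Sigma$. Conversely, suppose that $(a,b)$ covers $\Sigma$. For $0<t<1$, the projections $p_t=\chi_{[t,\infty)}(a)$ and $q_t=\chi_{(1-t,\infty)}(b)$ are admissible in \eqref{eq_proj}, and
$$\int_0^1(\phi_1(p_t)+\phi_2(q_t))\,dt\le\phi_1(a)+\phi_2(b).$$
This is the rounding argument used in \cite{hs,stt}. In particular, $\gamma(E)$ is the infimum of $\phi_1(p)+\phi_2(q)$ over the projections with $E\le(p\ot1)\vee(1\ot q)$.
\end{remark}

Covers can be transported along completely positive maps.

\begin{lemma}\label{l_comp}
Let $\cl N_i$ be von Neumann algebras with normal states $\psi_i$. Let $\Theta_i:\cl N_i\to\cl M_i$ be normal completely positive maps such that $\Theta_i(1)$ is invertible and
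$$\phi_i([\Theta_i(P)])\ge\psi_i(P)\quad\mbox{for every projection }P\in\cl N_i.$$
Let $\Sigma^\Theta$ be the set of joint states obtained by normalising the functionals $\sigma\circ(\Theta_1\ot\cdots\ot\Theta_k)$, $\sigma\in\Sigma$. Then $\gamma(\Sigma)\le\gamma(\Sigma^\Theta)$, where the right hand side refers to the states $\psi_i$.
\end{lemma}

\begin{proof}
Let $a$ cover $\Sigma^\Theta$ and let $\eps>0$. Rounding each $a_i$ upwards by functional calculus, at an extra total cost of at most $k\eps$, we may assume that the spectra lie in $\{0,\eps,\dots,n\eps\}$. For $0\le j\le n$, set
$$P_{i,j}=\chi_{[0,j\eps]}(a_i),\qquad p_{i,j}=[\Theta_i(P_{i,j})],\qquad b_i=\eps\sum_{j=0}^{n-1}(1-p_{i,j}).$$
The projections $p_{i,j}$ increase with $j$ and $p_{i,n}=1$, so $p_{i,j}=\chi_{[0,j\eps]}(b_i)$. Since $a_i=\eps\sum_{j<n}(1-P_{i,j})$, the hypothesis gives $\phi_i(b_i)\le\psi_i(a_i)$.

Suppose that $\eps\sum_ij_i<1$ and $\sigma\in\Sigma$. Then $\sigma(\bigotimes_i\Theta_i(P_{i,j_i}))=0$. The support of a product of commuting positive operators is the product of their supports, and hence $\sigma(\bigotimes_ip_{i,j_i})=0$. Thus $b$ covers $\Sigma$.
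\end{proof}

\begin{corollary}\label{c_inv}
If all $\phi_i$ are traces, then $\gamma(g\cdot\Sigma)=\gamma(\Sigma)$ for every $g\in G$.
\end{corollary}

\begin{proof}
The projection $[g_i^*Pg_i]$ is equivalent to $P$. Lemma \ref{l_comp}, with $\Theta_i(y)=g_i^*yg_i$, gives $\gamma(\Sigma)\le\gamma(g\cdot\Sigma)$. Apply the same to $g^{-1}$.
\end{proof}

\subsection{Scaling to traces}\label{ss_trace}

The geometric mean of positive invertible operators is $a\#b=a^{1/2}(a^{-1/2}ba^{-1/2})^{1/2}a^{1/2}$; it is monotone in each variable. The next lemma expresses the non-positive curvature of the positive cone, established in \cite{al}. We include the short argument.

\begin{lemma}\label{l_npc}
Let $\cl R$ be a von Neumann algebra with a faithful normal tracial state. If $u,v,w\in\cl R$ are hermitian and $\exp w=\exp u\,\#\exp v$, then
$$\|w\|_2^2\le\tfrac12\|u\|_2^2+\tfrac12\|v\|_2^2-\tfrac14\|u-v\|_2^2.$$
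\end{lemma}

\begin{proof}
The function $d(a,b)=\|\log(a^{-1/2}ba^{-1/2})\|_2$ is invariant under the congruences $a\mapsto g^*ag$. Write the path $a(t)=a^{1/2}(a^{-1/2}ba^{-1/2})^ta^{1/2}$ as $\exp x(t)$, and let $D$ be the bounded selfadjoint operator $\frac12{\rm ad}\,x(t)$ on $L^2(\cl R)$. Then
$$d(a,b)=\|a(t)^{-1/2}a'(t)a(t)^{-1/2}\|_2=\Big\|\frac{\sinh D}{D}\,x'(t)\Big\|_2\ge\|x'(t)\|_2.$$
Integrating, we obtain $d(a,b)\ge\|\log a-\log b\|_2$.

The congruence by $\exp(-w/2)$ sends $\exp u$, $\exp v$ and $1$ to $\exp y$, $\exp(-y)$ and $\exp(-w)$, for some hermitian $y$. Therefore
$$\|u\|_2^2+\|v\|_2^2\ge\|y+w\|_2^2+\|y-w\|_2^2=2\|w\|_2^2+2\|y\|_2^2.$$
Finally, $2\|y\|_2=d(\exp u,\exp v)\ge\|u-v\|_2$.
\end{proof}

The first step in the next proof is the descent argument familiar from \cite{gurvits,bfgoww}. The second replaces compactness; it is in the spirit of the arguments that produce points at infinity in \cite{km,cl}.

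\begin{proposition}\label{p_trace}
Let $\cl R_i$ be von Neumann algebras with faithful normal tracial states $\tau_i$, and let $\Sigma$ be a non-empty convex set of joint states. Suppose that $0<c<\gamma(\Sigma)$ and $\delta>0$. Then there exist $\sigma\in\Sigma$ and a tuple $z$ of positive invertible elements such that
$$\|c\,(z^{1/2}\cdot\sigma)_i-\tau_i\|_+<\delta,\qquad i=1,\dots,k.$$
\end{proposition}

\begin{proof}
Suppose that no such $\sigma$ and $z$ exist. We will construct a cover of cost less than $c$. Let $X$ be the set of tuples $x$ with $0\le x_i\le1$. It is complete for the norm $\|x\|^2=\sum_i\|x_i\|_2^2$. For $\sigma\in\Sigma$, $T>0$ and $x\in X$, let
$$F_{\sigma,T}(x)=\sum_i\tau_i(x_i)+\frac cT\log\sigma(\exp(-Tx)).$$
This is continuous in $x$, since convergence in $X$ implies strong convergence in every normal representation. We have
$$\sigma(\exp(-Tx))=\int\exp\Big(-T\sum_it_i\Big)\,d\mu_{\sigma,x}(t).$$
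Hence $F_{\sigma,T}(x)$ increases with $T$, and
\begin{equation}\label{eq_lim}
\lim_{T\to\infty}F_{\sigma,T}(x)=\sum_i\tau_i(x_i)-c\,m_\sigma(x),
\end{equation}
where $m_\sigma(x)$ is the essential infimum of $\sum_it_i$ with respect to $\mu_{\sigma,x}$.

\smallskip

\noindent{\it Step 1. For each $\sigma\in\Sigma$ there are arbitrarily large $T$ such that $F_{\sigma,T}(x)\le-\delta/2$ for some $x\in X$.}

Choose $s\in(0,1)$ so small that $r=-\log(1-s)$ satisfies $r-s-s\delta\le-r\delta/2$. For a tuple $z$ of positive invertible elements, set
$$f(z)=c\log\sigma(z)-\sum_i\tau_i(\log z_i),\qquad\nu=z^{1/2}\cdot\sigma.$$
By assumption, there are an index $i$ and a projection $p\in\cl R_i$ with $c\nu_i(p)\ge\tau_i(p)+\delta$. Let $z'$ be obtained from $z$ by replacing $z_i$ with $z_i^{1/2}(1-sp)z_i^{1/2}$. Then $(1-s)z\le z'\le z$ and, by \eqref{eq_fk},
$$f(z')-f(z)=c\log(1-s\nu_i(p))+r\tau_i(p)\le(r-s)\tau_i(p)-s\delta\le-r\delta/2.$$
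Start at $z=1$ and repeat this $n$ times. With $T=nr$, we arrive at a tuple $z=\exp(-Tx)$, where $x\in X$, such that $TF_{\sigma,T}(x)=f(z)\le-T\delta/2$.

\smallskip

\noindent{\it Step 2. There is a single $x\in X$ with $F_{\sigma,T}(x)\le-\delta/4$ for all $\sigma\in\Sigma$ and $T>0$.}

For $\kappa=(S,T)$, where $S\subseteq\Sigma$ is finite and non-empty and $T>0$, let
$$X_\kappa=\{x\in X:F_{\sigma,T}(x)\le-\delta/4\mbox{ for all }\sigma\in S\}.$$
These sets are closed, and they decrease as $S$ and $T$ increase. They are also non-empty. Indeed, if $\bar\sigma\in\Sigma$ is the average of $S$, then $F_{\sigma,T'}\le F_{\bar\sigma,T'}+\frac c{T'}\log|S|$ for $\sigma\in S$, and Step 1 applies to $\bar\sigma$ with $T'$ large.

Let $x,x'\in X_\kappa$. Put $z=\exp(-Tx)$ and $z'=\exp(-Tx')$, and define $y$ by $\exp(-Ty)=z\#z'$. Monotonicity of the geometric mean gives $y\in X$, and \eqref{eq_fk} gives $2\tau_i(y_i)=\tau_i(x_i)+\tau_i(x_i')$. With $b=(z^{-1/2}z'z^{-1/2})^{1/2}$, the Cauchy--Schwarz inequality yields
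$$\sigma(z\#z')^2=\sigma(z^{1/2}bz^{1/2})^2\le\sigma(z)\,\sigma(z^{1/2}b^2z^{1/2})=\sigma(z)\sigma(z').$$
Thus $y\in X_\kappa$. Setting $d_\kappa=\inf\{\|x\|^2:x\in X_\kappa\}$, we deduce from Lemma \ref{l_npc} that
\begin{equation}\label{eq_diam}
\tfrac14\|x-x'\|^2\le\tfrac12\|x\|^2+\tfrac12\|x'\|^2-d_\kappa,\qquad x,x'\in X_\kappa.
\end{equation}
The net $(d_\kappa)$ increases to some $d\le k$. The sets $\{x\in X_\kappa:\|x\|^2\le d+\eps\}$, for $\eps>0$, are closed, non-empty and directed downwards. By \eqref{eq_diam}, their diameters tend to zero. As $X$ is complete, they have a common point, and Step 2 follows.

\smallskip

Take $x$ as in Step 2 and let $m=c^{-1}(\sum_i\tau_i(x_i)+\delta/4)$. By \eqref{eq_lim}, $m_\sigma(x)\ge m$ for every $\sigma\in\Sigma$. So $x/m$ covers $\Sigma$, and its cost is less than $c$. This contradicts the inequality $c<\gamma(\Sigma)$.
\end{proof}

\subsection{Reduction to traces}\label{ss_red}

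Let $\cl M$ be a von Neumann algebra with a faithful normal state $\phi$. We recall the facts about Haagerup's $L^p$-spaces that we need \cite{terp}. The continuous core $\cl C\supseteq\cl M$ carries a faithful normal semifinite trace $\tau$ and a dual action $(\theta_r)_{r>0}$, with fixed point algebra $\cl M$ and $\tau\circ\theta_r=r^{-1}\tau$. The space $L^p(\cl M)$ consists of the $\tau$-measurable operators $\zeta$ with $\theta_r(\zeta)=r^{-1/p}\zeta$ for all $r$. Norm convergence in it implies convergence in measure.

Normal positive functionals $\omega$ on $\cl M$ correspond bijectively to positive elements $h_\omega\in L^1(\cl M)$, with $\omega=\tr(h_\omega\,\cdot\,)$. The Hilbert space $L^2(\cl M)$ is the standard bimodule of $\cl M$. Set $e_\omega=\chi_{(1,\infty)}(h_\omega)$. We use two results of Haagerup and St\o rmer \cite{hst} (see also \cite[Section 5.1]{lsww}):
\begin{itemize}
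\item[(a)] $\tau(e_\omega y)=\omega(y)$ for all $y\in\cl M$;
\item[(b)] if $\omega,\omega'$ are normal states and $\tau(e_\omega\,\cdot\,)$ and $\tau(e_{\omega'}\,\cdot\,)$ agree on the centre of $\cl C$, then $\omega'$ lies in the norm closure of the unitary orbit of $\omega$.
\end{itemize}

The next lemma is modelled on Franks' reduction to doubly stochastic scaling \cite{franks}. The direct sum of corners of a matrix algebra that appears there is replaced by one corner of the core.

\begin{lemma}\label{l_red}
There exist a von Neumann algebra $\cl R$ with a faithful normal tracial state $\tau$, and a normal unital completely positive map $\Theta:\cl R\to\cl M$ with $\phi\circ\Theta=\tau$, having the following property. Suppose that $\omega$ is a normal positive functional on $\cl M$, that $z\in\cl R$ is positive and invertible, and that
$$\|\omega(\Theta(z^{1/2}\,\cdot\,z^{1/2}))-\tau\|_+<\delta.$$
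Then there is $g\in\GL(\cl M)$ with $g^*g=\Theta(z)$ and $\|\omega(g^*\,\cdot\,g)-\phi\|_+<\delta$.
\end{lemma}

\begin{proof}
Let $h=h_\phi$, $e=e_\phi$ and $\cl R=e\cl Ce$. By (a), $\tau$ restricts to a state of $\cl R$. The operator $eh^{-1/2}$ is bounded; set
$$V\zeta=eh^{-1/2}\zeta,\qquad\zeta\in L^2(\cl M).$$
For $y\in\cl M$, we have $V(h^{1/2}y)=ey$ and
$$\tau(eyy^*e)=\phi(yy^*)=\|h^{1/2}y\|^2.$$
The vectors $h^{1/2}y$ are dense in $L^2(\cl M)$, and $V$ is continuous for convergence in measure. Hence $V$ is an isometry from $L^2(\cl M)$ into $eL^2(\cl C,\tau)$. It commutes with the right action of $\cl M$. So, for $z\in\cl R$, the operator $V^*zV$ is left multiplication by an element $\Theta(z)\in\cl M$. The map $\Theta$ is normal, unital and completely positive, and $\phi(\Theta(z))=\langle ze,e\rangle=\tau(z)$.

Let $\omega$ and $z$ be as in the statement. Replacing $\omega$ by $\omega+\eps\phi$ for a small $\eps>0$ preserves the hypothesis and strengthens the conclusion. We therefore assume that $\omega$ is faithful. Set
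$$\zeta=h_\omega^{1/2},\qquad w=z^{1/2}V\zeta,\qquad x=\Theta(z)^{1/2},$$
and note that $x$ is invertible. For $b\in\cl R$, we have $\omega(\Theta(z^{1/2}bz^{1/2}))=\tau(ww^*b)$. The hypothesis thus reads $\tau((ww^*-e)_+)<\delta$.

As $\zeta$ is injective and has dense range, the left support of $w$ is $e$ and its right support is $e'=[\zeta e]$. The polar decomposition of $w$ shows that $e'$ is equivalent to $e$ in $\cl C$, and that $\tau((w^*w-e')_+)<\delta$. Define normal positive functionals on $\cl M$ by
$$\rho(y)=\tau(w^*wy),\qquad\phi'(y)=\tau(e'y).$$
Then
\begin{equation}\label{eq_rho}
\|\rho-\phi'\|_+<\delta.
\end{equation}
We identify these two functionals in turn.

First, $\rho(y)=\langle zV\zeta y,V\zeta\rangle=\langle x^2\zeta y,\zeta\rangle$, so $h_\rho=(x\zeta)^*(x\zeta)$. On the other hand, $(x\zeta)(x\zeta)^*$ is the density of $\omega(x\,\cdot\,x)$. Both supports of $x\zeta\in L^2(\cl M)$ equal $1$, so its polar decomposition provides a unitary $u\in\cl M$ with $\rho=\omega(xu\,\cdot\,u^*x)$.

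Next, consider the projections $p_t=[\zeta\chi_{(t,\infty)}(h)]$, $t>0$. They decrease with $t$, and
$$p_t=\bigvee_{s>t}p_s,\qquad\tau(p_t)=1/t,\qquad\theta_r(p_t)=p_{rt}.$$
Hence $p_t=\chi_{(t,\infty)}(h')$ for a positive $\tau$-measurable operator $h'$ with $\theta_r(h')=r^{-1}h'$. Since $p_1=e'$, (a) shows that $h'=h_{\phi'}$, and so $e'=e_{\phi'}$. Because $e'$ and $e$ are equivalent, (b) applies: there are unitaries $v\in\cl M$ for which $\|\phi'(v^*\,\cdot\,v)-\phi\|$ is arbitrarily small. By \eqref{eq_rho}, we may take $g=vu^*x$ for a suitable $v$.
\end{proof}

\subsection{A K\"onig type duality}\label{ss_main}

We can now prove the scaling theorem in general.

\begin{theorem}\label{th_scal}
Let $\cl M_1,\dots,\cl M_k$ be von Neumann algebras with normal states $\phi_1,\dots,\phi_k$, let $\Sigma$ be a non-empty convex set of joint states, and let $0<c\le1$. The following are equivalent:
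\begin{itemize}
\item[(i)] $\hat\gamma(\Sigma)\ge c$;
\item[(ii)] for every $\delta>0$ there exist $\sigma\in\Sigma$ and $g\in G$ such that $\|c\,(g\cdot\sigma)_i-\phi_i\|_+<\delta$ for all $i$.
\end{itemize}
In particular, $(\phi_1,\dots,\phi_k)$ is a norm limit of tuples of marginals of states in $G\cdot\Sigma$ if and only if $\hat\gamma(\Sigma)=1$. If all $\phi_i$ are traces, then $\hat\gamma(\Sigma)$ may be replaced by $\gamma(\Sigma)$.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) Take $\sigma$ and $g$ as in (ii), and let $a$ cover $g\cdot\Sigma$. By Remark \ref{r_basic} (ii), we may assume that $a_i\le1$. Then
$$\sum_i\phi_i(a_i)\ge c\sum_i(g\cdot\sigma)_i(a_i)-k\delta\ge c-k\delta.$$

(i)$\Rightarrow$(ii) Decreasing $c$ slightly and moving $\Sigma$ by an element of $G$, we may assume that $c<\gamma(\Sigma)$.

Suppose first that all $\phi_i$ are faithful. Let $(\cl R_i,\tau_i,\Theta_i)$ be given by Lemma \ref{l_red}. For a projection $P\in\cl R_i$, we have $0\le\Theta_i(P)\le1$, and so
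$$\phi_i([\Theta_i(P)])\ge\phi_i(\Theta_i(P))=\tau_i(P).$$
By Lemma \ref{l_comp}, the convex set $\Sigma^\Theta$ satisfies $\gamma(\Sigma^\Theta)>c$. Proposition \ref{p_trace} yields $\sigma\in\Sigma$ and a tuple $z$ such that $\tilde\sigma=\sigma\circ\bigotimes_i\Theta_i$ satisfies $\|c\,(z^{1/2}\cdot\tilde\sigma)_i-\tau_i\|_+<\delta$ for all $i$. Define
$$\omega_i(y)=\frac{c}{\tilde\sigma(z)}\,\sigma\big(\Theta_1(z_1)\ot\cdots\ot y\ot\cdots\ot\Theta_k(z_k)\big),\qquad y\in\cl M_i,$$
with $y$ in the $i$-th position. Then $c\,(z^{1/2}\cdot\tilde\sigma)_i=\omega_i(\Theta_i(z_i^{1/2}\,\cdot\,z_i^{1/2}))$. By Lemma \ref{l_red}, there are $g_i\in\GL(\cl M_i)$ with
$$g_i^*g_i=\Theta_i(z_i)\quad\mbox{and}\quad\|\omega_i(g_i^*\,\cdot\,g_i)-\phi_i\|_+<\delta.$$
The first relation, used for all indices, shows that $\omega_i(g_i^*\,\cdot\,g_i)=c\,(g\cdot\sigma)_i$. This proves (ii) for faithful states.

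In general, let $s_i$ be the support of $\phi_i$ and $s=(s_i)$. Let $\Sigma'$ consist of the normalised restrictions to $\bigodot_is_i\cl M_is_i$ of those $\sigma\in\Sigma$ with $\sigma(s)>0$. This set is convex. If $(a_i)$ covers $\Sigma'$, then $(a_i+s_i^\perp)$ covers $\Sigma$ at the same cost. Thus $\gamma(\Sigma')>c$; in particular, $\Sigma'$ is non-empty. The faithful case gives $\sigma\in\Sigma$ and elements $g_i\in\GL(s_i\cl M_is_i)$. By norm continuity, the elements $g_i+\eps s_i^\perp\in\GL(\cl M_i)$ satisfy (ii) for small $\eps>0$.

The last two assertions follow from Corollary \ref{c_inv} and from the fact that $\|\omega-\phi\|=2\|\omega-\phi\|_+$ for normal states $\omega$ and $\phi$.
\end{proof}

The following is the min-max theorem announced in the introduction.

\begin{theorem}\label{th_main}
Let $\cl A_1,\dots,\cl A_k$ be unital C*-algebras with states $\phi_1,\dots,\phi_k$, and let $E$ be a projection in $(\cl A_1\ot\cdots\ot\cl A_k)^{**}$. Then
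$$\alpha(E)\le\gamma(E)\le\hat\alpha(E)=\hat\gamma(E).$$
If all $\phi_i$ are traces, then $\gamma(E)=\hat\alpha(E)$.
\end{theorem}

\begin{proof}
We first show that $\gamma(E)\le\hat\alpha(E)$. Let $0<c<\gamma(E)$ and $0<\delta<c/k^2$. Theorem \ref{th_scal}, applied to $\Sigma_E$, gives a state $\sigma$ of $\cl A$ with $\sigma(E)=1$ and elements $g_i\in\GL(\cl A_i^{**})$ such that
\begin{equation}\label{eq_approx}
\|c\,(g\cdot\sigma)_i-\phi_i\|_+<\delta,\qquad i=1,\dots,k.
\end{equation}
Each $g_i$ has the form $\exp(\sqrt{-1}\,b)\exp(a)$ with $a,b\in\cl A_i^{**}$ hermitian. By Kaplansky's Density Theorem, it is the $\sigma$-strong limit of a bounded net in $\GL(\cl A_i)$. Along such nets $g\cdot\sigma$ converges in norm, so we may assume that $g_i\in\GL(\cl A_i)$. In the universal representation of $\cl A$, we then have $c\,(g\cdot\sigma)=\langle\,\cdot\,\xi,\xi\rangle$ for a vector $\xi$ with $E^g\xi=\xi$ and $\|\xi\|^2=c$.

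It remains to correct the marginals. Let $\omega_i=c\,(g\cdot\sigma)_i$ and $\psi_i=\phi_i+(\omega_i-\phi_i)_+$. Then $\psi_i$ dominates both $\phi_i$ and $\omega_i$, and $\psi_i(1)<1+\delta$ by \eqref{eq_approx}. Sakai's Radon--Nikodym Theorem \cite[Theorem 1.24.3]{sakai} provides $t_i\in\cl A_i^{**}$ with $0\le t_i\le1$ and $\phi_i=\psi_i(t_i\,\cdot\,t_i)$. We have
$$\|\xi-t_i\xi\|^2\le\omega_i(1-t_i^2)\le\psi_i(1-t_i^2)<\delta.$$
Let $\eta=t_1\cdots t_k\xi$ and $\rho=\langle\,\cdot\,\eta,\eta\rangle$. Then $\|\xi-\eta\|\le k\sqrt\delta$, and hence
$$\rho(E^g)\ge(\sqrt c-k\sqrt\delta)^2.$$
Moreover, $\rho_i\le\omega_i(t_i\,\cdot\,t_i)\le\phi_i$ for all $i$. As $\rho(1)\le c<1$, the functional
$$\rho+(1-\rho(1))^{1-k}\bigotimes_i(\phi_i-\rho_i)$$
is a coupling that dominates $\rho$ (a completion also used in \cite{stt}). Thus $\hat\alpha(E)\ge(\sqrt c-k\sqrt\delta)^2$. Letting $\delta\to0$ and $c\to\gamma(E)$, we obtain $\gamma(E)\le\hat\alpha(E)$.

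Since $(E^g)^{g'}=E^{g'g}$, the parameter $\hat\alpha$ is constant on orbits. Applying what we have proved to $E^g$, we get
$$\alpha(E^g)\le\gamma(E^g)\le\hat\alpha(E).$$
Taking the supremum over $g$ gives $\hat\alpha(E)=\hat\gamma(E)$. For traces, use Corollary \ref{c_inv} and the identity $\Sigma_{E^g}=g\cdot\Sigma_E$.
\end{proof}

\begin{remark}\label{r_sharp}
\rm
{\bf (i)} If the algebras are abelian, then $E^g=E$ and Theorem \ref{th_main} reduces to $\alpha(E)=\gamma(E)$. For $k=2$ this is the Haydon--Shulman equality, read in the second dual.

\smallskip

{\bf (ii)} The supremum over $g$ is indispensable. Equip two copies of $M_n$ with normalised traces, and let $E_\xi$ be the projection onto a vector $\xi$ of Schmidt rank $n$. Its orbit contains a maximally entangled projection, so $\gamma(E_\xi)=1$. On the other hand, $\alpha(E_\xi)\to1/n$ as $\xi$ approaches a product vector \cite{stt}.

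\smallskip

{\bf (iii)} For general states, the supremum is needed on both sides. An example in \cite{stt} has pure states on $M_2$ and a rank one product projection $E$ with $\alpha(E)=1/4$ and $\gamma(E)=1/2$. A local unitary moves $E$ to the support of the product of these states, so $\hat\alpha(E)=1$.

\smallskip

{\bf (iv)} For two copies of $M_n$ with traces, \eqref{eq_proj} identifies $n\gamma(E)$ with the non-commutative rank \cite{fr} of the range of $E$, viewed as a space of matrices. For $k$ matrix algebras with traces and $E$ of rank one, $\gamma(E)$ is a weighted form of Derksen's $G$-stable rank, for which a formula of the above type appears in \cite{derksen}.
\end{remark}

\subsection{Two consequences}\label{ss_cons}

The first is Gurvits' Theorem \cite{gurvits} for arbitrary finite von Neumann algebras.

\begin{corollary}\label{c_gurvits}
Let $(\cl M,\tau)$ and $(\cl N,\tau')$ be von Neumann algebras with faithful normal tracial states, and let $\Psi:\cl M\to\cl N$ be a non-zero normal completely positive map. The following are equivalent:
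\begin{itemize}
\item[(i)] $\tau'([\Psi(p)])\ge\tau(p)$ for every projection $p\in\cl M$;
\item[(ii)] for every $\delta>0$ there exist $g\in\GL(\cl M)$ and $h\in\GL(\cl N)$ such that $\Psi'=h^*\Psi(g^*\,\cdot\,g)h$ satisfies $\|\tau'\circ\Psi'-\tau\|<\delta$ and $\tau'(|\Psi'(1)-1|)<\delta$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\sigma$ be the joint state of $\cl M$ and $\cl N^{\rm op}$ proportional to $a\ot b^{\rm op}\mapsto\tau'(\Psi(a)b)$. By \eqref{eq_proj},
$$\gamma(\{\sigma\})=\inf_p\big(1-\tau(p)+\tau'([\Psi(p)])\big).$$
So (i) says that $\gamma(\{\sigma\})=1$. The states in $G\cdot\sigma$ correspond to the maps $\Psi'$ with $\tau'(\Psi'(1))=1$, and their marginals are $\tau'\circ\Psi'$ and $\tau'(\Psi'(1)\,\cdot\,)$. Theorem \ref{th_scal} now applies.
\end{proof}

Haydon and Shulman showed that their covering parameter is a Choquet capacity. For traces, its continuity from below survives.

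\begin{corollary}\label{c_choquet}
If all $\phi_i$ are traces and $(E_\nu)$ is an increasing net of projections in $\cl A^{**}$ with supremum $E$, then $\gamma(E)=\sup_\nu\gamma(E_\nu)$.
\end{corollary}

\begin{proof}
For each $g$, the net $(E_\nu^g)$ increases to $E^g$. Couplings are normal on $\cl A^{**}$, so $\hat\alpha(E)=\sup_\nu\hat\alpha(E_\nu)$. Apply Theorem \ref{th_main}.
\end{proof}

\begin{remark}
\rm
Continuity from above fails, even along projections in $\cl A$. Take two copies of the CAR algebra with its trace, and a unit vector $\xi\in\bb C^2\ot\bb C^2$ with distinct non-zero Schmidt coefficients. The projections $E_n=E_\xi^{\ot n}\ot1$ decrease, and $\gamma(E_n)=1$ as in Remark \ref{r_sharp} (ii). Their infimum $E$ is the support of the infinite product of the vector states of $\xi$. The first marginal of this state is a Powers state, which is disjoint from the trace. Hence $\gamma(E)=0$.
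\end{remark}

\section{The factor case}\label{s_factor}

In this section we let the target marginals vary. Let $H$ be a separable Hilbert space, and let $\cl M_1,\dots,\cl M_k\subseteq\cl B(H)$ be mutually commuting semifinite factors with faithful normal semifinite traces $\tau_i$. The group $G$ acts on $H$ by $g\eta=g_1\cdots g_k\eta$.

For a normal positive functional $\omega$ on $\cl M_i$, let $\lambda(\omega)\in L^1(0,\infty)$ be the decreasing rearrangement of its density with respect to $\tau_i$. For matrix algebras this is the ordered list of eigenvalues. It is known \cite{hn,hst} that
\begin{equation}\label{eq_dist}
\|\lambda(\omega)-\lambda(\omega')\|_1=\inf\{\|\omega(v^*\,\cdot\,v)-\omega'\|:v\in\cl M_i\mbox{ unitary}\}.
\end{equation}
For a non-zero vector $\eta\in H$, let $\omega_i^\eta$ be the restriction to $\cl M_i$ of the vector state of $\eta/\|\eta\|$, and put $\lambda(\eta)=(\lambda(\omega_i^\eta))_{i=1}^k$. Given a non-zero subspace $K\subseteq H$, set
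$$\Delta(K)=\overline{\{\lambda(g\xi):g\in G,\ 0\ne\xi\in K\}}\subseteq L^1(0,\infty)^k.$$
By Theorem \ref{th_scal} and \eqref{eq_dist}, normal states $\phi_i$ satisfy $(\lambda(\phi_i))_i\in\Delta(\bb C\xi)$ precisely when the vector state $\sigma$ of $\xi$ has $\hat\gamma(\{\sigma\})=1$.

We will show that $\Delta(K)$ is convex. Fix, for each $i$, a chain $e_{i,1}\le\cdots\le e_{i,n}$ of projections of finite trace in $\cl M_i$. For an array $c=(c_{i,j})$ of non-negative numbers, define
$$\phi_i^c=\sum_jc_{i,j}\,\tau_i(e_{i,j}\,\cdot\,),\qquad\Phi_i^c(a)=-\sum_jc_{i,j}\,\tau_i\big(\log(e_{i,j}a^{-1}e_{i,j})\big).$$
Here $a\in\cl M_i$ is positive and invertible, and each logarithm is taken in the corresponding corner. For $\eta\in H$, let
$$f_c(a,\eta)=\log\langle a_1\cdots a_k\eta,\eta\rangle-\sum_i\Phi_i^c(a_i),$$
$$u_c(\eta)=\inf\{f_c(a,\eta):a_i\in\cl M_i,\ a_i\ge1\}\in[-\infty,\infty).$$
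The function $u_c$ is a one-sided version of the logarithmic capacities used in \cite{franks,bfgoww}. It is concave in $c$, being an infimum of affine functions.

\begin{lemma}\label{l_u}
Assume that $\phi_i^c(1)\le1$ for all $i$.
\begin{itemize}
\item[(i)] If $\|\eta\|=1$ and $\phi_i^c\le\omega_i^\eta$ for all $i$, then $u_c(\eta)\ge0$.
\item[(ii)] If $u_c(\eta)>-\infty$ and $\eps>0$, then there exist $g\in G$ and normal positive functionals $\psi_i$ on $\cl M_i$ with $\lambda(\psi_i)=\lambda(\phi_i^c)$ and $\|\psi_i-\omega_i^{g\eta}\|_+\le2\eps$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $a_i\ge1$. Operator concavity of the logarithm gives $\log(ea_i^{-1}e)\ge-e(\log a_i)e$ in the corner of any projection $e$. Thus $\Phi_i^c(a_i)\le\phi_i^c(\log a_i)$. Since $\log a_i\ge0$, Jensen's inequality yields
$$\log\langle a_1\cdots a_k\eta,\eta\rangle\ge\sum_i\omega_i^\eta(\log a_i)\ge\sum_i\phi_i^c(\log a_i)\ge\sum_i\Phi_i^c(a_i).$$

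(ii) Choose $a$ with $a_i\ge1$ and $f_c(a,\eta)\le u_c(\eta)+\eps^2$, and let $g=a^{1/2}$. Fix $i$, and let $g_i^{-1}e_{i,j}=v_jm_j$ be the polar decomposition. The projections $v_jv_j^*=[g_i^{-1}e_{i,j}]$ form a chain with the same traces as the $e_{i,j}$. Hence $\psi_i=\sum_jc_{i,j}\tau_i(v_jv_j^*\,\cdot\,)$ satisfies $\lambda(\psi_i)=\lambda(\phi_i^c)$.

Let $p\in\cl M_i$ be a projection. Replace $a_i$ by $a_i'=g_i(1+\eps p)g_i\ge1$. With $\eps'=\eps/(1+\eps)$, we have
$$e_{i,j}(a_i')^{-1}e_{i,j}=m_j(e_{i,j}-\eps'v_j^*pv_j)m_j.$$
By \eqref{eq_fk} and the inequality $\log(1-t)\le-t$, it follows that $\Phi_i^c(a_i')\ge\Phi_i^c(a_i)+\eps'\psi_i(p)$. The first term of $f_c$ increases by $\log(1+\eps\,\omega_i^{g\eta}(p))$. The choice of $a$ therefore gives
$$-\eps^2\le\eps\,\omega_i^{g\eta}(p)-\eps'\psi_i(p).$$
As $\psi_i(p)\le1$, we conclude that $\psi_i(p)-\omega_i^{g\eta}(p)\le2\eps$.
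\end{proof}

The next lemma plays the role that Zariski density of the semistable locus has in finite dimensions. It is an analogue of Kiselman's minimum principle \cite{kiselman}; the use of factorisation for such a purpose is familiar from complex interpolation \cite{cs}.

We need the following form of the operator valued Szeg\H o theorem \cite{devinatz}. If $a:\bb T\to\cl B(H)$ is bounded and measurable and $a\ge1$, then $a=b^*b$ almost everywhere, for a bounded holomorphic function $b$ on the unit disc that has a bounded holomorphic inverse. The function $b$ is unique under the normalisation $b(0)\ge0$. If $a$ takes values in a von Neumann algebra, then so does the normalised $b$: by uniqueness, it is unchanged under conjugation by the unitaries of the commutant.

\begin{lemma}\label{l_psh}
If $\eta:\bb C\to H$ is holomorphic, then the function $\zeta\mapsto u_c(\eta(\zeta))$ is subharmonic or identically $-\infty$.
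\end{lemma}

\begin{proof}
The function is an infimum of continuous functions with values in $[-\infty,\infty)$, so it is upper semicontinuous. After an affine change of variable, it suffices to prove the submean inequality for the unit circle. Let $v:\bb T\to\bb R$ be continuous, with $v>u_c\circ\eta$ on $\bb T$. It is enough to show that $u_c(\eta(0))\le\int_{\bb T}v$, where the integral is normalised.

By compactness, there are step functions $a_i:\bb T\to\cl M_i$ with $a_i\ge1$ and
$$f_c(a(\zeta),\eta(\zeta))<v(\zeta),\qquad\zeta\in\bb T.$$
Factorise $a_i=b_i^*b_i$ as above, with $b_i$ taking values in $\cl M_i$. We have $\|b_i^{-1}\|\le1$ on the circle, and hence in the disc. So $b_i(\zeta)^*b_i(\zeta)\ge1$ for $|\zeta|<1$. Consider
\begin{align*}
W(\zeta)&=f_c\big(b(\zeta)^*b(\zeta),\eta(\zeta)\big)\\
&=\log\|b_1(\zeta)\cdots b_k(\zeta)\eta(\zeta)\|^2+\sum_{i,j}c_{i,j}\,\tau_i\big(\log(y_{i,j}(\zeta)^*y_{i,j}(\zeta))\big),
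\end{align*}
where $y_{i,j}=(b_i^*)^{-1}e_{i,j}$.

The first term is the logarithm of the squared norm of a holomorphic function, and so satisfies the submean inequality. The remaining terms are subharmonic. Indeed, each $y=y_{i,j}$ is antiholomorphic and $y^*y$ is invertible in its corner. Writing $\dot y=\partial y/\partial\bar\zeta$, we compute
$$\frac{\partial^2}{\partial\zeta\,\partial\bar\zeta}\,\tau_i(\log(y^*y))=\tau_i\Big((y^*y)^{-1}\dot y^*\big(1-y(y^*y)^{-1}y^*\big)\dot y\Big)\ge0,$$
because $y(y^*y)^{-1}y^*$ is a projection.

The function $W$ is bounded above. The functions $b_i$, $b_i^{-1}$ and their adjoints have strong radial limits almost everywhere, so $W$ has radial limits $f_c(a(\zeta),\eta(\zeta))$ almost everywhere. By Fatou's Lemma,
$$u_c(\eta(0))\le W(0)\le\int_{\bb T}v.\qedhere$$
\end{proof}

\begin{theorem}\label{th_convex}
Let $\cl M_1,\dots,\cl M_k$ be mutually commuting semifinite factors on a separable Hilbert space $H$. Then $\Delta(K)$ is convex for every non-zero subspace $K\subseteq H$.
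\end{theorem}

\begin{proof}
Let $\eta_0$ and $\eta_1$ be unit vectors in $GK=\{g\xi:g\in G,\ \xi\in K\}$, and let $0<t<1$. As $\Delta(K)$ is closed, it suffices to show that it contains $(1-t)\lambda(\eta_0)+t\lambda(\eta_1)$. Fix $\eps>0$.

By functional calculus, each of the states $\omega_i^{\eta_0}$ and $\omega_i^{\eta_1}$ dominates a positive functional of norm at least $1-\eps$ whose density has finite spectrum and a support of finite trace. Each such density is a non-negative combination of a finite chain of projections of finite trace. Since $\cl M_i$ is a factor, a unitary in $\cl M_i$ carries the chain for $\eta_1$ into a refinement of the chain for $\eta_0$. Applying these unitaries to $\eta_1$ does not change $\lambda(\eta_1)$. We may therefore assume that there are common chains $(e_{i,j})_j$ and arrays $c_0,c_1$ with
$$\phi_i^{c_l}\le\omega_i^{\eta_l}\quad\mbox{and}\quad\phi_i^{c_l}(1)\ge1-\eps,\qquad l=0,1.$$
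By Lemma \ref{l_u} (i), $u_{c_0}(\eta_0)\ge0$ and $u_{c_1}(\eta_1)\ge0$.

Write $\eta_l=\exp(x_l)\exp(y_l)\xi_l$, where $\xi_l\in K$ and $x_l,y_l$ are tuples of elements of the $\cl M_i$. This is possible by polar decomposition. The entire function
$$\eta(\zeta)=\exp\big((1-\zeta)x_0+\zeta x_1\big)\exp\big((1-\zeta)y_0+\zeta y_1\big)\big((1-\zeta)\xi_0+\zeta\xi_1\big)$$
takes values in $GK$ and passes through $\eta_0$ and $\eta_1$. By Lemma \ref{l_psh}, both $u_{c_0}\circ\eta$ and $u_{c_1}\circ\eta$ are finite almost everywhere. Hence there is $\eta'\in GK$, necessarily non-zero, at which both $u_{c_0}$ and $u_{c_1}$ are finite. By concavity, $u_c(\eta')>-\infty$ for $c=(1-t)c_0+tc_1$.

Take $g$ and $\psi_i$ from Lemma \ref{l_u} (ii). Since $\psi_i(1)\ge1-\eps$, we have $\|\psi_i-\omega_i^{g\eta'}\|\le5\eps$. Because the chains are common,
$$\lambda(\psi_i)=\lambda(\phi_i^c)=(1-t)\lambda(\phi_i^{c_0})+t\lambda(\phi_i^{c_1}).$$
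By \eqref{eq_dist}, each coordinate of $\lambda(g\eta')$ is within $6\eps$ of the corresponding coordinate of $(1-t)\lambda(\eta_0)+t\lambda(\eta_1)$. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

For $K=\bb C\xi$, Theorem \ref{th_convex} extends the convexity of entanglement polytopes \cite{wdgc}. For $K=H$, it applies to the marginal problem for pure states. We record the version for mixed states.

\begin{corollary}\label{c_marg}
Let $\cl M$ and $\cl N$ be semifinite factors with separable preduals, and equip $\cl M\,\bar\ot\,\cl N$ with the product trace. The closure of the set of triples
$$\big(\lambda(\omega|_{\cl M}),\lambda(\omega|_{\cl N}),\lambda(\omega)\big),$$
where $\omega$ ranges over the normal states of $\cl M\,\bar\ot\,\cl N$, is convex.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th_convex} with $K=H=L^2(\cl M\,\bar\ot\,\cl N)$, to the left actions of $\cl M$ and $\cl N$ and the right action of $\cl M\,\bar\ot\,\cl N$. Every normal state is a vector state for the left action, and $\eta\eta^*$ and $\eta^*\eta$ have the same decreasing rearrangement.
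\end{proof}

For Horn's problem on sums of hermitian operators, the set of possible spectra is the same in every ${\rm II}_1$ factor \cite{bcdlt}. We do not know whether the convex set in Corollary \ref{c_marg} is likewise independent of the choice of the ${\rm II}_1$ factors $\cl M$ and $\cl N$.

\end{document}
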